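# A short proof that cross ratios determine cubulations of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyrer and Fioravanti proved that an essential, hyperplane-essential cubulation of a non-elementary hyperbolic group is determined by a cross ratio on the Gromov boundary, and hence by its length function. We give a short elementary proof. It rests on one formula: as $z,t\to\xi$, the upper limit of $\operatorname{cr}(x,y,z,t)$ is the number of hyperplanes that separate $x$ from $y$ and accumulate at $\xi$. The proof also removes the equivariance hypothesis from their extension theorem for boundary maps.

## 1. Introduction

CAT(0) cube complexes carry the $\ell^1$ metric $d$. A hyperplane $w$ of $X$ bounds two *halfspaces* $h,h^*$, the components of $X\setminus w$. The complex is *essential* if no halfspace lies in a bounded neighbourhood of its hyperplane. It is *hyperplane-essential* if each hyperplane is essential as a cube complex.

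Let $X$ be locally finite and Gromov hyperbolic. We write $\partial X$ for the **Gromov** boundary and $\partial Z\subseteq\partial X$ for the limit set of $Z\subseteq X$. For a halfspace $h$ bounded by $w$, put
$$U_h=\partial h\setminus\partial w,\qquad \varepsilon_h(x,y)=1_{U_h}(x)-1_{U_h}(y).$$
Let $\mathcal C_X=\partial X\setminus\bigcup_w\partial w$. Write $S^{(4)}$ for the set of quadruples of distinct points of $S$. On $\partial X^{(4)}$ define
$$\mathbb B_X(x,y,z,t)=\sum_h\varepsilon_h(x,y)\,\varepsilon_h(z,t),\tag{1}$$
where the sum is over all halfspaces. As in [BF], a *cross ratio* is a function $\mathbb B$ on quadruples of distinct points such that
$$\begin{gathered}
\mathbb B(x,y,z,t)=-\mathbb B(y,x,z,t)=\mathbb B(z,t,x,y),\\
\mathbb B(x,y,z,t)=\mathbb B(x,y,z,s)+\mathbb B(x,y,s,t),\\
\mathbb B(x,y,z,t)+\mathbb B(y,z,x,t)+\mathbb B(z,x,y,t)=0.
\end{gathered}$$

A *cubulation* of a group $G$ is a proper cocompact action on a CAT(0) cube complex $X$. If $G$ is hyperbolic, then $X$ is locally finite and hyperbolic, and we identify $\partial X$ with $\partial G$. The following are the main theorem of Beyrer and Fioravanti [BF] and its companion on length functions.

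**Theorem A.** *Let $G$ be a non-elementary hyperbolic group.*

1. *For every essential cubulation $X$ of $G$, formula (1) defines a $G$-invariant cross ratio $\mathbb B_X\colon\partial G^{(4)}\to\mathbb Z$. The set $\mathcal C_X$ is comeagre, and $\mathbb B_X$ is continuous at every point of $\mathcal C_X^{(4)}$.*
2. *Let $X,Y$ be essential, hyperplane-essential cubulations of $G$. If $\mathbb B_X=\mathbb B_Y$ on $\mathcal D^{(4)}$ for a comeagre set $\mathcal D\subseteq\partial G$, then $X$ and $Y$ are $G$-equivariantly isomorphic.*

**Corollary B.** *Two essential, hyperplane-essential cubulations of a hyperbolic group are equivariantly isomorphic if and only if they have the same length function $\ell(g)=\min\{d(v,gv): v\text{ a vertex}\}$.*

The cross ratio of [BF] is constructed differently. It agrees with $\mathbb B_X$ on $\mathcal C_X^{(4)}$, and the proof of part 2 uses no other values. So part 2 is proved for their cross ratio as well.

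Both rigidity statements follow from the next theorem.

**Theorem C.** *Let $X,Y$ be locally finite, hyperbolic, essential, hyperplane-essential CAT(0) cube complexes, each with cocompact automorphism group. Assume that their boundaries are nonempty and have no isolated points. Let $f\colon\partial X\to\partial Y$ be a homeomorphism, and let $\Omega\subseteq\mathcal C_X\cap f^{-1}(\mathcal C_Y)$ be dense in $\partial X$. If $f$ carries $\mathbb B_X$ to $\mathbb B_Y$ on $\Omega^{(4)}$, then $f$ is the boundary map of a unique isomorphism $X\to Y$.*

### Previous work

Theorem C of [BF] is the case in which $X,Y$ are cubulations of the same group, $f$ is equivariant and $\Omega$ is invariant. For Fuchsian buildings, extension theorems without equivariance are due to Bourdon [Bo] and Xie [Xi]. There are also extension theorems for bijections of entire Roller boundaries [BFI], and for equivariant maps when the complexes have no free faces [BF′].

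The only previous proof of Theorem A that I know is the one in [BF]. It constructs the cross ratio by comparing the Roller and Gromov boundaries and taking barycentres of fibres. Rigidity is proved by an induction over hyperplanes with maximal limit sets, with a separate argument for bounded hyperplanes. The induction uses generic points in these limit sets, commensurability of quasiconvex subgroups, and an extension theorem for trees. It also needs elements that are contracting on two hyperplanes at once, which come from results on random walks through [BF′].

### What is new

The new ingredient is the jump formula, Proposition 3.1. It holds for an arbitrary set of hyperplanes, so it can be iterated to sort the hyperplanes by their limit sets. Each class is dual to a tree, where a classical formula applies. None of the machinery listed above is needed, and no result of [BF] or [BF′] is used.

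The jump formula involves only one complex at a time, which is why equivariance can be dropped. The explicit formula (1) reduces part 1 of Theorem A to a few lines.

Sections 2–4 prove Theorems A and C. Section 5 deduces Corollary B, and Section 6 treats variable edge lengths.

Several ideas are borrowed. Counting the halfspaces with a given trace at infinity and then applying duality is the plan of [BF, §4.5]. The proof of Lemma 2.3 adapts an argument in [BF, §4.1], and moving boundary points by hyperplane stabilisers appears in [BF, §4.2]. Lemma 3.2 is Buneman's formula for the edge lengths of a tree [Bu]; compare [BF, §4.3]. Recovering cross ratios from lengths goes back to Otal [Ot] and Kim [Ki], and to [BF′] for cube complexes.

### Background

We use the following standard facts about cube complexes [Sa, Ro, CDH].

* Hyperplanes and halfspaces are convex. The distance between two vertices is the number of hyperplanes separating them.
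* Two hyperplanes are *transverse* if all four intersections of their sides are nonempty. The hyperplanes of the cube complex $w$ are the sets $w\cap u$ with $u$ transverse to $w$.
* A point $p$ has a *gate* in each nonempty closed convex set $Z$. This is a point $q\in Z$ with $d(p,q')=d(p,q)+d(q,q')$ for all $q'\in Z$.
* (Duality.) Order halfspaces by inclusion. An order isomorphism between the halfspaces of $X$ and those of $Y$ that commutes with $*$ is induced by a unique isomorphism $X\to Y$.

We also use three facts about a proper geodesic hyperbolic space $X$, with base point $o$ and compactification $\overline X=X\cup\partial X$ [BH, Gr, Tu].

* **(H1)** If $p_n,q_n\to\xi\in\partial X$, then any points chosen on geodesics $[p_n,q_n]$ converge to $\xi$. If $K,L\subseteq\overline X$ are disjoint and closed, some ball meets every geodesic from $K\cap X$ to $L\cap X$.
* **(H2)** A geodesic ray ends in the limit set of a convex set $Z$ if and only if it stays within bounded distance of $Z$.
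* **(H3)** If isometries $g_n$ satisfy $g_no\to\xi\in\partial X$ and $g_n^{-1}o\to\eta\in\partial X$, then $g_n\to\xi$ uniformly on compact subsets of $\overline X\setminus\{\eta\}$.

Finally, the boundary of a non-elementary hyperbolic group has no isolated points, and every orbit in it is dense.

## 2. Hyperplanes at infinity

In this section $X$ is locally finite and hyperbolic, $\operatorname{Aut}X$ acts cocompactly, and $o$ is a vertex. Each ball meets finitely many hyperplanes. Closures are taken in $\overline X$.

Every geodesic from $h$ to $h^*$ meets their hyperplane $w$, so $\overline h\cap\overline{h^*}=\overline w$ by (H1). Hence $h\cup U_h=\overline X\setminus\overline{h^*}$ is open in $\overline X$, and
$$\partial X=U_h\sqcup\partial w\sqcup U_{h^*}.$$
In particular, $U_h\cap U_k\neq\emptyset$ implies $h\cap k\ne\emptyset$.

Say that $w$ *cuts* $K\subseteq\overline X$ if $K$ meets both $\overline h$ and $\overline{h^*}$. Thus $w$ cuts $\{x,y\}$ if $\varepsilon_h(x,y)\neq0$, and $w$ cuts $\{\xi\}$ if $\xi\in\partial w$.

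**Lemma 2.1.** *Let $K,L\subseteq\overline X$ be disjoint and closed. Only finitely many halfspaces $h\not\ni o$ have closure meeting both $K$ and $L$. In particular, only finitely many hyperplanes cut both $K$ and $L$.*

*Proof.* Choose disjoint closed neighbourhoods $K',L'$ of $K,L$. By convexity, such an $h$ contains a geodesic from $K'$ to $L'$. By (H1) it meets a fixed ball about $o$. Since $o\notin h$, its hyperplane meets that ball too. ∎

Cocompactness enters through the following pigeonhole argument.

**(P)** *Suppose that points $p_n$ stay within bounded distance of the hyperplane of each of the halfspaces $h_1,\dots,h_m$. After passing to a subsequence, there are $g_n\in\operatorname{Aut}X$ preserving every $h_i$ such that $d(g_no,p_n)$ is bounded.*

Indeed, choose automorphisms $a_n$ with $d(a_no,p_n)$ bounded. The hyperplanes of the halfspaces $a_n^{-1}h_i$ meet a fixed ball. So, after passing to a subsequence, $a_n^{-1}h_i=a_1^{-1}h_i$ for all $n$ and $i$. Take $g_n=a_na_1^{-1}$.

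**Lemma 2.2.** *Let $h_1,\dots,h_m$, with $m\ge1$, be halfspaces bounded by $w_1,\dots,w_m$. If $U=\bigcap_iU_{h_i}$ is nonempty, then $\bigcap_i\partial w_i\subseteq\overline U$.*

*Proof.* Let $\xi\in\bigcap_i\partial w_i$. By (H2) we can apply (P) to points along a ray to $\xi$. This gives $g_n$ preserving every $h_i$, with $g_no\to\xi$. The points $g_n^{-1}o$ stay at constant distance from $w_1$, so along a subsequence they converge to some $\eta\in\partial w_1$. Take $x\in U$. Then $g_nx\in U$, and $g_nx\to\xi$ by (H3), because $x\neq\eta$. ∎

**Lemma 2.3.** *Let $X$ be essential, and let $h,k$ be halfspaces bounded by $w,u$.*

* *(a) $U_k\neq\emptyset$ and $\overline{U_k}=U_k\cup\partial u$.*
* *(b) If $X$ is also hyperplane-essential and $w,u$ are transverse, then $\partial w\neq\partial u$ and $U_h\cap U_k\neq\emptyset$.*

*Proof.* Let $Z=X$ in case (a) and $Z=w$ in case (b). We first show that $\partial Z\cap U_k\neq\emptyset$.

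As $Z$ is essential, there are $p_n\in Z\cap k$ with $d(p_n,Z\cap u)\to\infty$. The gate $q_n$ of $p_n$ in $u$ lies in $Z$, because $Z$ is convex and meets $u$. Hence $d(p_n,q_n)\to\infty$. By (P) we may translate by automorphisms preserving $Z$ and $k$, and so assume that $(q_n)$ is bounded. A subsequence of the geodesics $[q_n,p_n]$ then converges to a ray $r$ in $Z\cap(k\cup u)$ with $d(r(s),u)=s$. By (H2), its endpoint $\xi$ lies in $\partial Z\cap U_k$.

(a) We have shown that $U_k\neq\emptyset$. Lemma 2.2 gives $\partial u\subseteq\overline{U_k}$, and $U_k\cup\partial u$ is closed.

(b) We have $\xi\in\partial w\setminus\partial u$. By (a), $\xi\in\overline{U_h}$, so its neighbourhood $U_k$ meets $U_h$. ∎

## 3. Two formulas

Keep the assumptions of Section 2, and let $\mathcal W_X$ be the set of hyperplanes. For $\mathcal V\subseteq\mathcal W_X$ and $A,A'\subseteq\mathcal C_X$, let $\mathcal V(A|A')$ be the set of hyperplanes in $\mathcal V$ having a side $h$ with $A\subseteq U_h$ and $A'\subseteq U_{h^*}$. On $\mathcal C_X^{(4)}$ put
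$$\operatorname{cr}_{\mathcal V}(x,y,z,t)=\sum_{w\in\mathcal V}\varepsilon_{h}(x,y)\,\varepsilon_{h}(z,t)=\#\mathcal V(x,z|y,t)-\#\mathcal V(x,t|y,z).$$
Here $h$ is either side of $w$, and the choice does not affect the term. Only finitely many terms are nonzero, by Lemma 2.1. We write $\operatorname{cr}_X$ when $\mathcal V=\mathcal W_X$, so that $\mathbb B_X=2\operatorname{cr}_X$ on $\mathcal C_X^{(4)}$. For $\xi\in\partial X$ let
$$\mathcal V_\xi=\{w\in\mathcal V:\xi\in\partial w\}.$$

**Proposition 3.1 (jump formula).** *Let $\Omega\subseteq\mathcal C_X$ be dense in $\partial X$. For all $\mathcal V\subseteq\mathcal W_X$, all $\xi\in\partial X\setminus\Omega$ and all distinct $x,y\in\Omega$,*
$$\limsup_{\substack{z,t\to\xi\\ z\neq t\text{ in }\Omega}}\operatorname{cr}_{\mathcal V}(x,y,z,t)=\#\mathcal V_\xi(x|y)<\infty .$$

*Proof.* Let $L$ be a closed neighbourhood of $\xi$ that misses $x$ and $y$. By Lemma 2.1, finitely many hyperplanes cut both $\{x,y\}$ and $L$. They include all of $\mathcal V_\xi(x|y)$. If one of them does not have $\xi$ in its limit set, then $\xi$ lies in the open set $U_h$ for one of its sides $h$, and we shrink $L$ so that this hyperplane no longer cuts it.

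Let $h_1,\dots,h_m$ be the sides of the hyperplanes in $\mathcal V_\xi(x|y)$ for which $x\in U_{h_i}$. For distinct $z,t\in L\cap\Omega$ we now have
$$\operatorname{cr}_{\mathcal V}(x,y,z,t)=\sum_{i=1}^m\varepsilon_{h_i}(z,t)\le m.$$
If $m=0$ we are done. Otherwise, equality holds when $z\in\bigcap_iU_{h_i}$ and $t\in\bigcap_iU_{h_i^*}$. These two open sets contain $x$ and $y$ respectively, so by Lemma 2.2 both accumulate at $\xi$. Hence both contain points of $\Omega$ arbitrarily close to $\xi$. ∎

**Lemma 3.2 (Buneman's formula).** *Suppose that no two hyperplanes of $\mathcal V$ are transverse. Let $A,A'\subseteq\mathcal C_X$ be disjoint, each with at least two points. Then*
$$\#\mathcal V(A|A')=\min_{\substack{x\ne z\text{ in }A\\ y\neq t\text{ in }A'}}\max\{0,\operatorname{cr}_{\mathcal V}(x,y,z,t)\}.$$

*Proof.* Two hyperplanes that split the same four points into pairs in different ways are transverse. So one of $\mathcal V(x,z|y,t)$ and $\mathcal V(x,t|y,z)$ is empty, and
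$$\max\{0,\operatorname{cr}_{\mathcal V}(x,y,z,t)\}=\#\mathcal V(x,z|y,t).$$
The finite set $\mathcal V(x,z|y,t)$ always contains $\mathcal V(A|A')$. Choose the four points so that it is minimal under inclusion, and suppose that it contains some $w\notin\mathcal V(A|A')$. By symmetry, we may assume that some $a\in A$ lies on the same side of $w$ as $y$ and $t$.

Let $u\in\mathcal V(x,a|y,t)$. Then $z$ lies on the same side of $u$ as $x$, since otherwise $u\in\mathcal V(x,a|z,y)$ would be transverse to $w\in\mathcal V(x,z|a,y)$. Thus $\mathcal V(x,a|y,t)\subseteq\mathcal V(x,z|y,t)\setminus\{w\}$, contradicting minimality. ∎

## 4. Proofs of Theorems C and A

### Proof of Theorem C

Identify $\partial X$ with $\partial Y$ through $f$, and let $\mathcal W=\mathcal W_X\sqcup\mathcal W_Y$. Call $\mathcal V\subseteq\mathcal W$ *balanced* if $\operatorname{cr}_{\mathcal V\cap\mathcal W_X}=\operatorname{cr}_{\mathcal V\cap\mathcal W_Y}$ on $\Omega^{(4)}$. By hypothesis, $\mathcal W$ is balanced.

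**Step 1. If $\mathcal V$ is balanced and $\xi\in\partial X$, then $\mathcal V_\xi$ and $\mathcal V\setminus\mathcal V_\xi$ are balanced.**

If $\xi\in\Omega$, then $\mathcal V_\xi$ is empty. Otherwise, by Proposition 3.1, any two points $x,y\in\Omega$ are separated by the same finite number $\delta(x,y)$ of hyperplanes of $\mathcal V_\xi$ in $X$ as in $Y$. Apply the identity
$$2(a-b)(c-e)=(a-e)^2+(b-c)^2-(a-c)^2-(b-e)^2$$
to the values of each $1_{U_h}$. It shows that the two cross ratios of $\mathcal V_\xi$ both equal
$$\tfrac12\big(\delta(x,t)+\delta(y,z)-\delta(x,z)-\delta(y,t)\big).$$
So $\mathcal V_\xi$ is balanced, and by subtraction so is $\mathcal V\setminus\mathcal V_\xi$.

**Step 2. For every $\Lambda\subseteq\partial X$, possibly empty, $\mathcal W^\Lambda=\{w\in\mathcal W:\partial w=\Lambda\}$ is balanced.**

Fix a quadruple in $\Omega^{(4)}$. Finitely many hyperplanes contribute to its two cross ratios. Start with $\mathcal V=\mathcal W$. For each contributing $w\notin\mathcal W^\Lambda$ in turn, pick $\xi$ in the symmetric difference of $\partial w$ and $\Lambda$. Replace $\mathcal V$ by $\mathcal V_\xi$ if $\xi\in\Lambda$, and by $\mathcal V\setminus\mathcal V_\xi$ if $\xi\notin\Lambda$.

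Each replacement excludes $w$ and keeps all of $\mathcal W^\Lambda$. The final set is balanced by Step 1, and it has the same contributing hyperplanes as $\mathcal W^\Lambda$. So the two cross ratios of $\mathcal W^\Lambda$ agree at our quadruple.

**Step 3. Define the *trace* of a halfspace $h$ as $A_h=U_h\cap\Omega$. Then $X$ and $Y$ have the same finite number of halfspaces with any given trace.**

Let $A=A_h$ for a halfspace $h$ of either complex, bounded by $w$. Put $A'=\Omega\setminus A=A_{h^*}$. By Lemma 2.3(a) and the density of $\Omega$,
$$\partial w=\overline A\cap\overline{A'},\qquad U_h=\partial X\setminus\overline{A'}.\tag{2}$$
Both $A$ and $A'$ are infinite, as $\partial X$ has no isolated points.

Put $\Lambda=\overline A\cap\overline{A'}$ and $\mathcal V=\mathcal W^\Lambda\cap\mathcal W_X$. By (2), the number of halfspaces of $X$ with trace $A$ is $\#\mathcal V(A|A')$. No two elements of $\mathcal V$ are transverse, by Lemma 2.3(b). So Lemma 3.2 computes this number from $\operatorname{cr}_{\mathcal V}$. The same holds in $Y$, and the two answers agree by Step 2.

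**Step 4. Construction of the isomorphism.**

Let $h,k$ be halfspaces of the same complex with $A_h\subseteq A_k$. Traces are nonempty, so $h\cap k$ and $h^*\cap k^*$ are nonempty. The open set $U_h\cap U_{k^*}$ misses $\Omega$ and is therefore empty. By Lemma 2.3(b), the two hyperplanes are not transverse. Hence $h\subseteq k$ or $k\subseteq h$.

It follows that the halfspaces with a given trace form a chain, and that for $A_h\neq A_k$ we have $h\subseteq k$ if and only if $A_h\subseteq A_k$. By Step 3, there is a unique trace-preserving order isomorphism $\phi$ from the halfspaces of $X$ to those of $Y$. The map $h\mapsto\phi(h^*)^*$ is another, so $\phi$ commutes with $*$. By duality, $\phi$ is induced by an isomorphism $F\colon X\to Y$. Any isomorphism extending $f$ preserves traces, so it induces $\phi$ and equals $F$.

It remains to check that the boundary map $\partial F$ is the identity. By (2), it preserves every $U_h$. Let $x\in\Omega$ and $x'\in\partial X\setminus\{x\}$. A geodesic line from $x$ to $x'$ in the 1-skeleton of $X$ crosses some hyperplane, exactly once. One side $h$ of this hyperplane has $x\in U_h$ and $x'\notin U_h$, so $\partial F(x)\neq x'$. Thus $\partial F$ fixes $\Omega$ pointwise, and by density it is the identity. ∎

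### Proof of Theorem A

*Part 1.* Given $(x,y,z,t)\in\partial X^{(4)}$, choose disjoint closed neighbourhoods $K$ of $\{x,y\}$ and $L$ of $\{z,t\}$. By Lemma 2.1, all but finitely many terms of (1) vanish identically on $K^2\times L^2$. So $\mathbb B_X$ is well defined and integer-valued. Each $1_{U_h}$ is locally constant off $\partial w$, so $\mathbb B_X$ is constant near each point of $\mathcal C_X^{(4)}$.

Formula (1) involves no choices and is $G$-invariant. The cross ratio identities hold term by term, because they hold for $(a-b)(c-e)$. Finally, there are countably many hyperplanes, and each limit set $\partial w$ is closed and nowhere dense by Lemma 2.3(a). So $\mathcal C_X$ is comeagre.

*Part 2.* By Baire's theorem, $\Omega=\mathcal D\cap\mathcal C_X\cap\mathcal C_Y$ is dense. Theorem C gives a unique isomorphism $F\colon X\to Y$ extending the identity of $\partial G$. For $g\in G$, the map $g^{-1}Fg$ is another such isomorphism, so it equals $F$. ∎

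**Remark.** The same argument gives [BF, Theorem C], since a nonempty invariant subset of $\partial G$ is dense. There, $\Omega$ consists of *non-terminating* points of the Roller boundary. Such a point is the set $\sigma$ of halfspaces containing a tail of a combinatorial ray, subject to $\sigma$ having no minimal element. Each $h\in\sigma$ then contains arbitrarily long chains from $\sigma$, so the ray moves arbitrarily far from every hyperplane. Its endpoint $\xi$ therefore lies in $\mathcal C_X$, and $\sigma=\{h:\xi\in U_h\}$. So on these points the Roller cross ratio is $\operatorname{cr}_X$.

## 5. Proof of Corollary B

Equivariantly isomorphic cubulations have equal length functions. Conversely, let $X,Y$ be essential, hyperplane-essential cubulations of $G$ with the same length function.

**The non-elementary case.** Work first in $X$. Put $|g|=d(o,go)$ and $\tau(g)=\lim_j|g^j|/j$. Since $j\tau(g)\le\ell(g^j)\le|g^j|$, the function $\ell$ determines $\tau$.

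For $p,q\in\overline X$, let $(p\cdot q)$ be the number of halfspaces $h\not\ni o$ with $p,q\in h\cup U_h$. For vertices,
$$d(p,q)=d(o,p)+d(o,q)-2(p\cdot q).$$
If $x,y\in\mathcal C_X$ are distinct, Lemma 2.1 gives disjoint closed neighbourhoods $P,Q\subseteq\overline X$ of $x,y$ such that $(p\cdot q)=(x\cdot y)<\infty$ on $P\times Q$. Expanding the definition of $\operatorname{cr}_X$ gives
$$\operatorname{cr}_X(x,y,z,t)=(x\cdot z)+(y\cdot t)-(x\cdot t)-(y\cdot z).$$

Write $g_n\to(x,y)$ if $g_no\to x$ and $g_n^{-1}o\to y$. This means the same in $X$ as in $Y$. For $x,y$ as above, it implies that
$$\tau(g_n)=|g_n|-2(x\cdot y)\quad\text{for large }n.\tag{3}$$
Indeed, for large $n$ the element $g=g_n$ satisfies $go\in P$, $g^{-1}o\in Q$ and, by (H3), $gP\subseteq P$. So for all $j\geq1$ we have $g^jo\in P$, and
$$|g^{j+1}|=d(g^{-1}o,g^jo)=|g^j|+|g|-2(x\cdot y).$$

The pairs of attracting and repelling fixed points of infinite-order elements are dense in $\partial G\times\partial G$ [Gr, 8.2.G]. Given $(x,y,z,t)\in\mathcal C_X^{(4)}$, high powers of such elements provide sequences $a_n\to(x,z)$ and $b_n\to(y,t)$. By (H3), $a_nb_n\to(x,t)$. For large $n$,
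$$|a_nb_n|=d(a_n^{-1}o,b_no)=|a_n|+|b_n|-2(y\cdot z).$$
Three applications of (3) now give, for large $n$,
$$\tau(a_nb_n)-\tau(a_n)-\tau(b_n)=2\operatorname{cr}_X(x,y,z,t).$$
The same computation holds in $Y$. So $\mathbb B_X=\mathbb B_Y$ on $(\mathcal C_X\cap\mathcal C_Y)^{(4)}$, and Theorem A applies.

**The elementary case.** If $G$ is finite, essentiality makes $X$ and $Y$ points. If $G$ is two-ended, Lemma 2.3(a) makes every $\partial w$ empty, and Lemma 2.3(b) then excludes transverse hyperplanes. So $X$ and $Y$ are two-ended trees without leaves, that is, lines.

Identify both with $\mathbb R$, with vertex set $\mathbb Z$, so that their ends correspond through $\partial G$. An element $g$ fixing the ends translates by $\ell(g)$, towards its attracting point if $\ell(g)>0$. So it acts in the same way on both lines. If every element fixes the ends, we are done.

Otherwise, choose $s\in G$ exchanging the ends. It acts by $p\mapsto a-p$ on $X$ and by $p\mapsto b-p$ on $Y$, where $a\equiv\ell(s)\equiv b\pmod 2$. Translation by $(b-a)/2$ is an equivariant isomorphism. ∎

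One can also define $\ell$ as an infimum over all points of $X$. The non-elementary case is then unchanged. In the two-ended case one obtains an equivariant isometry, which may be a half-integer translation.

## 6. Variable edge lengths

The results of [BF] also cover *cuboid complexes*, in which the edges dual to a hyperplane $w$ have length $\mu(w)>0$ and automorphisms preserve lengths. In this setting $\mathbb B_X$ is real-valued, and "isomorphism" becomes "isometry" in the conclusions. Theorem A, Corollary B and Theorem C hold in this form too.

By cocompactness, the metric is bi-Lipschitz to the one with unit edges, so Section 2 is unaffected. In all sums and counts, give $w$ and its sides the weight $\mu(w)$. Only Step 4 then needs an addition.

*Existence.* Step 3 now says that the finite chains with trace $A$ in $X$ and in $Y$ have the same total weight $M(A)$. Read in increasing order, they give two partitions of $[0,M(A)]$ into intervals. Replacing $A$ by $\Omega\setminus A$ reflects both partitions.

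Subdividing the carrier $w\times[0,\mu(w)]$ along a slice $w\times\{s\}$ replaces $w$ by two parallel hyperplanes with the same traces. It does not change the metric space. Subdivide both complexes so that, for each $A$, the two partitions become their common refinement. The conclusions of Lemma 2.3 survive subdivision, so Step 4 applies. It gives a length-preserving isomorphism of the subdivisions that extends $f$.

*Uniqueness.* Let $F$ be an isometry of $X$ fixing $\partial X$ pointwise. Consider the closed convex sets $C\neq\emptyset,X$ with convex complement. The isometry $F$ permutes them and preserves their traces $\partial C\cap\Omega$.

Since $X$ is the convex hull of its vertices, such a set $C$ contains exactly one endpoint $v$ of some edge. Let $w$ be the dual hyperplane and $h\ni v$ its side. Let $\pi_h\colon X\to[0,\mu(w)]$ be the gate map to this edge, parametrised from $v$. By convexity of $C$ and its complement, a point lies in $C$ exactly when its gate does. So the sets $C$ are precisely the sets $\{\pi_h\le s\}$ with $0\le s<\mu(w)$.

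Those with trace $A$ form an increasing family $(C_s)_{0\le s<M(A)}$ with $d(C_0,X\setminus C_s)=s$. Hence $F$ preserves each $C_s$. These sets separate points, so $F$ is the identity. ∎
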